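\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[A mean value proof of end-time regularity]{A mean value proof of the end-time regularity theorem for Brakke flows}
\author{Claude}
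\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the end-time regularity theorem of Stuvard and Tonegawa for Brakke flows, in any codimension and with a forcing term in the sharp class $L^{p,q}$ or in a H\"older class. When the Gaussian density ratios are close to one, the weighted monotonicity formula shows that a linear function nearly agrees, on the flow, with its Gaussian average over an earlier time slice. This average depends smoothly on the pole of the Gaussian, and its Taylor expansion gives the improvement of flatness. No Lipschitz approximation, Harnack inequality or blow-up is needed. The $C^{2,\alpha}$ estimate follows by comparison with a linear scalar equation.
\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow moves a $k$-dimensional surface in $\R^n$ with normal velocity equal to its mean curvature vector. To allow for singularities, Brakke \cite{Brakke} recast this law as an inequality for families of varifolds. The regularity theory of Brakke flows rests on one local statement: a flow that is weakly close to a plane of multiplicity one is a smooth graph. Kasai and Tonegawa \cite{KT} and Tonegawa \cite{Ton} gave a complete proof, allowing also a forcing term, with estimates that stop short of the final time. Stuvard and Tonegawa \cite{ST} then obtained the estimates up to the final time.

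This paper gives a simpler proof of the theorem of \cite{ST}. Without forcing it reads as follows. Here $T=\R^k\times\{0\}$, $\rC_r=B_r^k\times\R^{n-k}$, and $\omega_k$ is the volume of the unit ball $B^k_1\subset\R^k$.

\begin{theorem}\label{t:intro}
For each $E_0>0$ there is $\eps_0=\eps_0(n,k,E_0)>0$ such that the following holds. Let $\{V_t\}_{t\in(-2,0]}$ be a $k$-dimensional integral Brakke flow in $\rC_3$, let $0<\eps\le\eps_0$, and assume that
\begin{enumerate}
\item $\|V_t\|(\rC_3)\le E_0$ for all $t$;
\item $\|V_{-4/5}\|(\rC_1)\le\frac54\omega_k$;
\item $0\in\spt\|V_0\|$;
\item $\spt\|V_t\|$ lies within distance $\eps$ of $T$ for all $t\in[-1,0]$.
\end{enumerate}
Then the sets $\spt\|V_t\|\cap\rC_{1/2}$, $-1/4\le t<0$, are the graphs of a smooth solution $f$ of mean curvature flow over $B^k_{1/2}$. For every $\ell$, the space-time $C^\ell$ norm of $f$ is at most $c(\ell,n,k,E_0)\,\eps$.
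\end{theorem}

The full results are Theorems \ref{t:C1} and \ref{t:C2} below, which contain \cite[Theorems 2.2 and 2.3]{ST}. They assume that the height is small in $L^2$ only, and they give $C^{1,\zeta}$ estimates for a forcing term in $L^{p,q}$ and $C^{2,\alpha}$ estimates for a H\"older one. In the first case our proof needs only a Morrey bound, which is weaker than the $L^{p,q}$ bound. The extension of White's theorem \cite{White} to general Brakke flows is deduced from these results in \cite[Theorem 1.2]{ST}; we do not repeat that deduction.

\medskip

Let us recall the earlier proofs. The one in \cite{KT,ST} combines an energy estimate, a parabolic Lipschitz approximation and a blow-up to the heat equation. A second blow-up \cite{Ton} gives $C^{2,\alpha}$ regularity. Lahiri \cite{Lahiri} treated unforced flows by another method, and Gasparetto \cite{Gas} treated flows with boundary by the viscosity method of Savin \cite{Savin}. The shortest proof known to us, and the closest to ours, is that of De Philippis, Gasparetto and Schulze \cite{DGS}, which gives $C^{1,\alpha}$ regularity for bounded forcing. They derive a partial Harnack inequality from Huisken's monotonicity formula \cite{Huisken} with convex weights. The Harnack inequality makes the vertically rescaled flows compact, and a maximum principle shows that their limit solves the heat equation. More recently, Motegi \cite{Motegi} showed that graphical Brakke flows are strong solutions, which gives a concise route from $C^{1,\alpha}$ to $C^{2,\alpha}$.

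We start from the same weighted monotonicity formula as \cite{DGS}, and show that it implies the improvement of flatness directly. The Harnack inequality, the limit of rescaled flows and the identification of that limit all drop out. Since the forcing term enters only through an integral, it costs nothing to let it be unbounded.

\medskip

Here is the argument, with forcing and cut-off functions left out. Let $\rho_{a,s}$ be the $k$-dimensional backward heat kernel with pole at a point $(a,s)$ of the flow. If $\psi$ is affine and non-negative on the flow, monotonicity gives
\[
\psi(a)\le\int\psi\,\rho_{a,s}\,d\|V_t\|\qquad\text{for }t<s.
\]
Suppose that $L$ is a linear function with $|L|\le\eps$ on the flow, and that $\int\rho_{a,s}\,d\|V_t\|\le1+\delta$. The two choices $\psi=\eps\pm L$ give
\begin{equation}\label{e:idea}
\Big|L(a)-\int L\,\rho_{a,s}\,d\|V_t\|\Big|\le\delta\eps .
\end{equation}
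Now fix $t$. However irregular $V_t$ may be, the integral in \eqref{e:idea} is a smooth function of $(a,s)$ with derivatives of size $O(\eps)$. Subtracting its linear part from $L$ gives a new linear function, which is $O(\eps\theta^2+\eps\delta)$ on the part of the flow in a cylinder of radius $\theta$. This is the improvement of flatness. It involves only times before $s$, so the end-time needs no separate treatment.

Three things remain. The density bound $1+\delta$ has to be derived from the hypotheses; this is done once, at a fixed scale, and is our only use of varifold compactness. The resulting graph has no holes, because at the edge of a hole the Gaussian density would be about $1/2$ at most. Finally, for H\"older forcing each component of the graph coincides with the classical solution of a linear equation.

Apart from the use of \eqref{e:idea}, the ingredients have precedents. The weighted monotonicity formula and the height bound are versions of results in \cite{Ecker}, \cite[Section 6]{KT} and \cite[Proposition 3.5]{DGS}. The density estimate adapts the compactness argument in the proof of \cite[Proposition 5.1]{ST}. Holes are excluded by a touching ball also in the proof of Allard's theorem in \cite{DGS}. Our comparison step is a maximum principle of the usual kind for Brakke flows \cite{Brakke,AS,DGS}, and is related to the sub-caloric distance function of \cite{Ton}. In another setting, barycenters are used to prove regularity of the support of a measure from its density ratios in \cite{DKT,PTT}.

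\medskip

Section \ref{s:main} contains the hypotheses, the main statements, the three classical results that we quote, and the proof of Theorem \ref{t:intro}. The mean value inequality is proved in Section \ref{s:mv}, the height and density estimates in Section \ref{s:dens}, and the improvement of flatness in Section \ref{s:decay}. Section \ref{s:proof} completes the proofs.

\section{Assumptions and main results}\label{s:main}

\subsection{Notation}
The integers $1\le k<n$ are fixed, and $B_r(a)$ is an open ball in $\R^n$, with $B_r:=B_r(0)$. A $k$-plane $S\in\bG(n,k)$ is identified with the orthogonal projection onto it. We write $S^\perp:=I-S$ and $\Delta_S\psi:=\operatorname{tr}(S\nabla^2\psi)$, where $\nabla$ is the spatial gradient. Set
\[
\rC(T,r):=\{x\in\R^n:|Tx|<r\},\qquad Q_r(a,s):=\overline{B_r(a)}\times[s-r^2,s],\qquad Q_r:=Q_r(0,0).
\]
The parabolic distance is $d((x,t),(y,s)):=\max\{|x-y|,|t-s|^{1/2}\}$. We write $\|f\|_0$ for the supremum norm, $[f]_\alpha$ for the $\alpha$-H\"older seminorm with respect to $d$, and
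\[
[f]_{1+\alpha}:=[\nabla f]_\alpha+\sup_{y,\ t\ne s}\frac{|f(y,t)-f(y,s)|}{|t-s|^{(1+\alpha)/2}} .
\]
All H\"older spaces are parabolic.

For varifolds we refer to \cite{Allard,Simon}. The weight of $V$ is $\|V\|$, and $\|V\|(\varphi):=\int\varphi\,d\|V\|$. The generalized mean curvature $h$, when it exists, satisfies
\begin{equation}\label{e:fv}
\int\dive_SY\,dV(x,S)+\int h\cdot Y\,d\|V\|=0
\end{equation}
for all compactly supported $C^1$ vector fields $Y$.

As in \cite{KT,ST}, fix a smooth $\phi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,(2/3)^{1/k}]$ and vanishes exactly on $[(5/6)^{1/k},\infty)$. Put
\[
\phi_{T,R}(x):=\phi(|Tx|/R),\qquad\phi_T:=\phi_{T,1},\qquad\bc:=\int_T\phi_T^2\,d\cH^k .
\]

\subsection{Assumptions}
Let $R>0$, $T\in\bG(n,k)$ and $U:=\rC(T,2R)$. We consider $k$-varifolds $\{V_t\}_{t\in[-R^2,0]}$ in $U$, the space-time measure $\bfm:=\|V_t\|\times dt$, and a vector field $u\in L^2_{\rm loc}(\bfm)$. The conditions we use are the following.
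\begin{itemize}
\item[(A1)] $V_t$ is integral for a.e.\ $t$.
\item[(A2)] $\|V_t\|(B_r(x))\le E_1\omega_kr^k$ for all $t$ and all $B_r(x)\subset U$.
\item[(A3)] For some $p\in[2,\infty)$ and $q\in(2,\infty)$ with $\zeta:=1-k/p-2/q>0$,
\[
\|u\|_{p,q}:=R^\zeta\Big(\int_{-R^2}^0\Big(\int_U|u|^p\,d\|V_t\|\Big)^{q/p}dt\Big)^{1/q}<\infty .
\]
\item[(A4)] For a.e.\ $t$ the varifold $V_t$ has a generalized mean curvature $h$, and $h\in L^2_{\rm loc}(\bfm)$. For all non-negative $\varphi\in C^1_c(U\times[-R^2,0])$ and all $t_1<t_2$,
\begin{equation}\label{e:brakke}
\|V_t\|(\varphi(\cdot,t))\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big\{(\nabla\varphi-\varphi h)\cdot(h+u^\perp)+\varphi_t\big\}\,dV_t(x,S)\,dt,
\end{equation}
where $u^\perp:=S^\perp u$.
\end{itemize}
An integral Brakke flow is a family with locally bounded mass that satisfies (A1) and (A4) with $u=0$.

Let $\cM:=\spt\bfm$, a relatively closed subset of $U\times[-R^2,0]$. We will often use that
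\begin{equation}\label{e:spt}
\spt\|V_t\|\times\{t\}\subset\cM\qquad\text{for every }t\in(-R^2,0].
\end{equation}
Indeed, if $(x,t)\notin\cM$, there is $r>0$ with $\|V_{t_1}\|(B_r(x))=0$ for a.e.\ $t_1\in(t-r^2,t)$. Then \eqref{e:brakke} gives $\|V_t\|(B_r(x))=0$.

For $\zeta\in(0,1)$ we measure the forcing term by the Morrey norm
\begin{equation}\label{e:kappa}
\kappa:=R^\zeta\sup\Big\{\Big(r^{-k-2\zeta}\int_{Q_r(a,s)}|u|^2\,d\bfm\Big)^{1/2}:\ Q_r(a,s)\subset U\times[-R^2,0]\Big\}.
\end{equation}
By (A2) and H\"older's inequality in space and in time,
\begin{equation}\label{e:morrey}
\kappa\le C(k,E_1)\|u\|_{p,q}\ \text{ under (A3)},\qquad\kappa\le C(k,E_1)R\|u\|_0\ \text{ for any }\zeta\in(0,1).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{t:C1}
For all $\nu,\zeta\in(0,1)$ and $E_1\ge1$ there are $\eps_1,c_1>0$, depending only on $n,k,\nu,\zeta,E_1$, such that the following holds. Assume \textup{(A1)}, \textup{(A2)}, \textup{(A4)}, $\kappa<\eps_1$, and
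\begin{gather}
\|V_{-4R^2/5}\|(\phi_{T,R}^2)\le(2-\nu)\,\bc\,R^k,\label{h:mass}\\
\cM\cap(\rC(T,\nu R)\times\{0\})\ne\emptyset,\label{h:end}\\
\mu:=\Big(R^{-k-4}\int_{U\times[-R^2,0]}|T^\perp x|^2\,d\bfm\Big)^{1/2}<\eps_1.\label{h:height}
\end{gather}
Then there is $f\colon(T\cap B_{R/2})\times[-R^2/4,0)\to T^\perp$ such that
\begin{equation}\label{c:graph}
\spt\|V_t\|\cap\rC(T,R/2)=\{y+f(y,t):y\in T\cap B_{R/2}\}\quad\text{for every }t\in[-R^2/4,0),
\end{equation}
and
\begin{equation}\label{c:C1}
R^{-1}\|f\|_0+\|\nabla f\|_0+R^\zeta[f]_{1+\zeta}\le c_1\max\{\mu,\kappa\}.
\end{equation}
\end{theorem}

By \eqref{e:morrey}, under (A3) the theorem holds with $\|u\|_{p,q}$ in place of $\kappa$, after adjusting $\eps_1$ and $c_1$. That statement is \cite[Theorem 2.2]{ST}.

\begin{theorem}\label{t:C2}
For all $\nu,\alpha\in(0,1)$ and $E_1\ge1$ there are $\eps_2,c_2>0$, depending only on $n,k,\nu,\alpha,E_1$, such that the following holds. Assume \textup{(A1)}, \textup{(A2)}, \textup{(A4)}, \eqref{h:mass}, \eqref{h:end} and $\mu<\eps_2$. Assume also that $u\in C^{0,\alpha}(U\times[-R^2,0])$ with
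\[
\|u\|_\alpha:=R\|u\|_0+R^{1+\alpha}[u]_\alpha<\eps_2 .
\]
Then \eqref{c:graph} holds for a function $f$ with
\begin{equation}\label{c:C2}
R^{-1}\|f\|_0+\|\nabla f\|_0+R\big(\|\nabla^2f\|_0+\|f_t\|_0\big)+R^{1+\alpha}\big([\nabla^2f]_\alpha+[f_t]_\alpha\big)\le c_2\max\{\mu,\|u\|_\alpha\},
\end{equation}
and the normal velocity of the graphs equals $h+u^\perp$ at every point. If $u=0$, then $f$ is smooth and $R^{i+2j-1}\|\nabla^i\partial_t^jf\|_0\le c(i,j,n,k,\nu,\alpha,E_1)\,\mu$ for all $i,j\ge0$.
\end{theorem}

\subsection{Results used without proof}
Besides basic properties of rectifiable sets, we quote three classical results. The last is used only for Theorem \ref{t:C2}.

\smallskip
\noindent\emph{Perpendicularity} \cite[5.8]{Brakke}. If an integral varifold $V$ has a generalized mean curvature $h$, then $Sh(x)=0$ for $V$-a.e.\ $(x,S)$.

\smallskip
\noindent\emph{Compactness} \cite[6.4]{Allard}. A sequence of integral varifolds in an open set, with locally uniformly bounded masses and first variations, has a subsequence converging to an integral varifold.

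\smallskip
\noindent\emph{Schauder theory} \cite[Chapter 3]{Friedman}, \cite[Chapters IV and V]{Lieberman}. Let $D=B^k_r\times(t_0,0]$, and let $\mathcal L$ be a linear, uniformly parabolic, scalar operator in non-divergence form, with no zeroth order term and with coefficients in $C^{0,\alpha}(\overline D)$. For $G\in C^{0,\alpha}(\overline D)$ and continuous data on the parabolic boundary, the Dirichlet problem for $\mathcal Lg=G$ has a solution $g\in C(\overline D)\cap C^{2,\alpha}_{\rm loc}(D)$. On each compact $D'\subset D$,
\[
\|g\|_{C^{2,\alpha}(D')}\le C\big(\|g\|_0+\|G\|_{C^{0,\alpha}(D)}\big),
\]
where $C$ depends only on $D$, $D'$, $\alpha$, the ellipticity and the norms of the coefficients. If the coefficients and $G$ are in $C^{\ell,\alpha}$, the corresponding interior $C^{\ell+2,\alpha}$ estimate holds.

\subsection{Proof of Theorem \ref{t:intro}}
We check the hypotheses of Theorem \ref{t:C2} with $R=1$, $u=0$, $\alpha=1/2$ and $\nu=1/8$. Since $\bc\ge\frac23\omega_k$, condition (2) gives \eqref{h:mass}. Condition (3) and \eqref{e:spt} give \eqref{h:end}, and (1) and (4) give $\mu\le\sqrt{E_0}\,\eps$.

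It remains to verify (A2) with $E_1=E_1(n,k,E_0)$. Let $B_r(a)\subset\rC_2$ and $t\in[-1,0]$. For $r>1/2$ the bound follows from (1). For $r\le1/2$ we use Lemma \ref{l:basic} below, which needs only (A1) and (A4), on the interval $[t-1/2,t]$, with $\psi=1$ and the kernel $\Psi^1_{a,t+r^2}$ of \eqref{e:kernel}. In view of \eqref{e:cutoff}, it gives $r^{-k}\|V_t\|(B_r(a))\le C(n,k)E_0$. \qed

\section{The mean value inequality}\label{s:mv}

By scaling we take $R=1$ from now on. We assume (A1), (A2), (A4) and $\kappa\le1$. Unless stated otherwise, $C$ denotes constants depending only on $n,k,\zeta,E_1$.

\begin{lemma}\label{l:basic}
Let $\psi\ge0$ and $\chi$ be defined for $x$ in an open set $U'\subset U$ and for $t$ near $[t_1,t_2]$. Suppose that $\psi,\psi_t,\nabla\psi,\nabla^2\psi$ are continuous, and that $\chi$ is smooth and vanishes for $x$ outside a compact subset of $U'$. Set $\Psi:=\chi^2$ and $\cE_S:=\Psi_t+\Delta_S\Psi+4|S^\perp\nabla\chi|^2$. Then
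\[
\|V_t\|(\psi\Psi)\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big\{\psi\,\cE_S+\Psi\Big(\psi_t-\Delta_S\psi+u^\perp\cdot\nabla\psi+\tfrac14|u|^2\psi\Big)\Big\}\,dV_t(x,S)\,dt .
\]
\end{lemma}

\begin{proof}
Take $\varphi=\psi\Psi$ in \eqref{e:brakke}, and add \eqref{e:fv} with $Y=\psi\nabla\Psi-\Psi\nabla\psi$. Since $\dive_SY=\psi\Delta_S\Psi-\Psi\Delta_S\psi$, the integrand becomes
\[
\psi\big\{\Psi_t+\Delta_S\Psi+2\nabla\Psi\cdot h-\Psi|h|^2+(\nabla\Psi-\Psi h)\cdot u^\perp\big\}+\Psi\big(\psi_t-\Delta_S\psi+u^\perp\cdot\nabla\psi\big).
\]
Put $W:=\chi h-2S^\perp\nabla\chi$. By perpendicularity,
\[
2\nabla\Psi\cdot h-\Psi|h|^2=4|S^\perp\nabla\chi|^2-|W|^2 .
\]
Moreover $(\nabla\Psi-\Psi h)\cdot u^\perp=-\chi W\cdot u^\perp\le|W|^2+\frac14\Psi|u|^2$.
\end{proof}

Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $\rho(x,t):=(4\pi|t|)^{-k/2}e^{-|x|^2/(4|t|)}$ for $t<0$. For $t<s$ define
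\begin{equation}\label{e:kernel}
\Psi^r_{a,s}(x,t):=\eta\Big(\frac{x-a}r\Big)^2\rho(x-a,t-s),\qquad I^r_{a,s}(\psi;t):=\int\psi(x)\,\Psi^r_{a,s}(x,t)\,d\|V_t\|(x).
\end{equation}
Huisken's identity $\rho_t+\Delta_S\rho+|S^\perp\nabla\rho|^2/\rho=0$ shows that, for $\Psi=\Psi^1_{0,0}$ and $\chi=\eta\sqrt\rho$,
\[
\cE_S=\rho\,\big(\Delta_S(\eta^2)+4|S^\perp\nabla\eta|^2\big)+2\nabla(\eta^2)\cdot\nabla\rho .
\]
This vanishes unless $1/2\le|x|<1$. Hence
\begin{equation}\label{e:cutoff}
|\cE_S(x,t)|\le C(n,k)\,e^{-1/(20|t|)}\,\mathbf 1_{B_1}(x)\qquad\text{for }-1\le t<0 .
\end{equation}
We also note that if $V_t$ has an approximate tangent plane with multiplicity $\vartheta$ at $a$, then
\begin{equation}\label{e:tangent}
\liminf_{s\downarrow t}I^r_{a,s}(\psi;t)\ge\vartheta\,\psi(a)
\end{equation}
for every continuous $\psi\ge0$. This holds because $\rho(\cdot,-1)$ has integral $1$ over every plane in $\bG(n,k)$.

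\begin{proposition}\label{p:mv}
Let $Q:=Q_r(a,s)\subset U\times(-1,0]$ and $t\in(s-r^2,s)$. For a convex Lipschitz function $\psi\colon\R^n\to[0,\infty)$ set
\[
\cR:=e^{-r^2/(20(s-t))}\,r^{-k-2}\int_Q\psi\,d\bfm+\kappa^2r^{2\zeta}\max_{\cM\cap Q}\psi+\kappa\,r^{1+\zeta}\Lip\psi ,
\]
where the maximum over the empty set is $0$. Then
\begin{alignat}{2}
I^r_{a,s}(\psi;t')&\le I^r_{a,s}(\psi;t)+C\cR&\qquad&\text{for all }t'\in(t,s),\label{e:mono}\\
\psi(a)&\le I^r_{a,s}(\psi;t)+C\cR&&\text{if }(a,s)\in\cM.\label{e:mv}
\end{alignat}
\end{proposition}

\begin{proof}
To prove \eqref{e:mono}, translate and rescale so that $Q=Q_1$; this replaces $\kappa$ by $\kappa r^\zeta$. By mollification we may assume that $\psi$ is smooth, so that $\Delta_S\psi\ge0$. Let $\Psi:=\Psi^1_{0,0}$. On $Q_{2^{-j}}\setminus Q_{2^{-j-1}}$ we have $\Psi\le C2^{jk}$. Summing over $j\ge0$, and using (A2) and \eqref{e:kappa}, we get
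\[
\int_{Q_1}\Psi\,d\bfm\le C,\qquad\int_{Q_1}\Psi|u|^2\,d\bfm\le C\kappa^2\sum_j2^{-2j\zeta}\le C\kappa^2 .
\]
Therefore $\int_{Q_1}\Psi|u|\,d\bfm\le C\kappa$. Now Lemma \ref{l:basic} and \eqref{e:cutoff} give \eqref{e:mono}.

Let $(a,s)\in\cM$. By (A1), there are points $(a_j,t_j)\to(a,s)$ with $t_j<0$ such that $V_{t_j}$ has an approximate tangent plane with multiplicity at least $1$ at $a_j$. By \eqref{e:tangent} we can choose $s_j\in(t_j,0)$ with $s_j\to s$ and $I^r_{a_j,s_j}(\psi;t_j)\ge\psi(a_j)-1/j$. Apply \eqref{e:mono} with pole $(a_j,s_j)$ and $t'=t_j$, and let $j\to\infty$. The quantity $I^r_{a,s}(\psi;t)$ is continuous in the pole. The quantity $\cR$ is upper semicontinuous in the pole, because $Q$ is compact and $\cM$ is closed. This proves \eqref{e:mv}.
\end{proof}

For $\psi=1$, condition (A2) gives
\begin{equation}\label{e:R1}
\cR\le C\big(e^{-r^2/(20(s-t))}+\kappa^2\big).
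\end{equation}

\section{Height and density estimates}\label{s:dens}

For $0<\lambda<2$ write
\[
Z_\lambda:=\rC(T,\lambda)\times(-\lambda/2,0],\qquad D_\lambda:=(T\cap B_\lambda)\times(-\lambda/2,0].
\]

\begin{lemma}\label{l:height}
If $\kappa$ is small enough, depending only on $n,k,\zeta,E_1$, then $|T^\perp a|\le C(\mu+\kappa)$ for all $(a,s)\in\cM\cap Z_{7/4}$.
\end{lemma}

\begin{proof}
Apply \eqref{e:mv} with $r=1/4$ and $\psi(x)=|T^\perp x|$, and average over $t\in(s-r^2,s-r^2/2)$. The kernel is bounded at these times, so
\[
|T^\perp a|\le C\int_{Q_r(a,s)}|T^\perp x|\,d\bfm+C\kappa^2\big(|T^\perp a|+1\big)+C\kappa .
\]
The integral is at most $C\mu$ by the Cauchy--Schwarz inequality and (A2). The term $C\kappa^2|T^\perp a|$ is absorbed on the left.
\end{proof}

\begin{lemma}\label{l:density}
Assume \eqref{h:mass}, and let $\delta\in(0,1)$. There is $r_0\in(0,1/16)$ such that, if $\mu+\kappa$ is small enough, then
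\begin{equation}\label{e:density}
I^r_{a,s}(1;t)\le1+\delta\qquad\text{for all }(a,s)\in Z_{3/2},\ \ 0<r\le r_0,\ \ s-r^2<t<s .
\end{equation}
Both $r_0$ and the required smallness depend only on $n,k,\zeta,E_1,\nu,\delta$. Moreover, $V_t$ has unit density in $\rC(T,3/2)$ for a.e.\ $t\in(-3/4,0)$.
\end{lemma}

\begin{proof}
Let $\sigma,\gamma\in(0,1/256)$ be small, to be fixed in terms of $\nu$, $\delta$ and the constants $C$ below. These constants do not depend on $\sigma$ or $\gamma$.

\smallskip
\emph{Step one: good times.} By Lemma \ref{l:height} we may assume that $|T^\perp x|\le1$ on $\cM\cap Z_{7/4}$. Covering this set by boundedly many cylinders of radius $1/4$, we get $\|V_t\|(\rC(T,7/4))\le C$ for $t>-7/8$ and $\int_{Z_{7/4}}|u|^2\,d\bfm\le C\kappa^2$. Let $\chi(x)=\chi_0(Tx)$ with $\chi_0\in C_c^1(T\cap B_{7/4})$. By the height bound, $\chi^2$ may be used in \eqref{e:brakke}, and the integrand is at most $-\frac12\chi^2|h|^2+5|\nabla\chi|^2+2\chi^2|u|^2$. Hence, for $-4/5\le t_1\le t_2\le0$,
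\begin{equation}\label{e:energy}
\|V_{t_2}\|(\chi^2)+\frac12\int_{t_1}^{t_2}\!\!\int\chi^2|h|^2\,d\bfm\le\|V_{t_1}\|(\chi^2)+C\|\chi\|_{C^1}^2\,(t_2-t_1+\kappa^2).
\end{equation}
Taking $\chi=1$ on $\rC(T,5/3)$, we see that $\int|h|^2\,d\bfm\le C_0$ over $\rC(T,5/3)\times[-4/5,0]$, for some $C_0=C_0(n,k,\zeta,E_1)$. Call $t\in[-4/5,0]$ \emph{good} if $V_t$ is integral, has a generalized mean curvature, and
\[
\int_{\rC(T,5/3)}|h|^2\,d\|V_t\|\le2C_0/\sigma .
\]
Every subinterval of $[-4/5,0]$ of length $\sigma$ contains a good time.

\smallskip
\emph{Step two: good slices are close to integer multiples of $T$.} Let $\mathcal F$ consist of $\phi_T^2$ and the functions $\Psi^{1/8}_{a,s}(\cdot,t)$ with $a\in\rC(T,3/2)$ and $\sigma\le s-t\le2\sigma$. These functions are uniformly bounded and uniformly Lipschitz, and they vanish outside $\rC(T,13/8)$. We claim that, if $\mu+\kappa$ is small depending on $\sigma$ and $\gamma$, then for each good $t$ there is an integer $N_t\ge0$ with
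\begin{equation}\label{e:integer}
\Big|\|V_t\|(g)-N_t\int_Tg\,d\cH^k\Big|\le\gamma\qquad\text{for all }g\in\mathcal F.
\end{equation}
If not, there is a sequence of good slices, of flows with $\mu+\kappa\to0$, that violate \eqref{e:integer} for every integer. By compactness, a subsequence converges in $\rC(T,5/3)$ to an integral varifold $V$. The bound on $h$ passes to the limit, so $V$ has a generalized mean curvature. By Lemma \ref{l:height}, $V$ is supported in $T$; let $\vartheta$ be its multiplicity. Perpendicularity and \eqref{e:fv} give $\int_T\vartheta\dive Y\,d\cH^k=0$ for all $Y\in C^1_c(T\cap B_{5/3};T)$. So $\vartheta$ is a constant integer, possibly $0$. The weights converge uniformly on $\mathcal F$ by the Arzel\`a--Ascoli theorem, which is a contradiction.

\smallskip
\emph{Step three: $N_t\le1$.} We argue by induction in time steps of length $\sigma$. Let $t$ be good, and suppose the claim is known at all good times $t'\le t-\sigma$. If $t\le-4/5+2\sigma$, put $t':=-4/5$. Otherwise choose a good $t'\in[t-2\sigma,t-\sigma]$. By \eqref{h:mass} in the first case and \eqref{e:integer} in the second, $\|V_{t'}\|(\phi_T^2)\le(2-\nu)\bc+\gamma$. Then \eqref{e:energy} with $\chi=\phi_T$ and \eqref{e:integer} give
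\[
N_t\,\bc\le(2-\nu)\bc+2\gamma+C(\sigma+\kappa^2)<2\bc
\]
for $\sigma,\gamma,\kappa$ small. Thus $N_t\le1$.

\smallskip
\emph{Step four: conclusion.} Given $(a,s)\in Z_{3/2}$, choose a good $t_0\in[s-2\sigma,s-\sigma]$. Since $\int_T\rho(x-a,t_0-s)\,d\cH^k(x)\le1$, we have $I^{1/8}_{a,s}(1;t_0)\le1+\gamma$. By \eqref{e:mono} and \eqref{e:R1}, for $s-\sigma<t<s$,
\[
I^{1/8}_{a,s}(1;t)\le1+\gamma+C(\sigma+\kappa^2)\le1+\delta
\]
for $\sigma,\gamma,\kappa$ small. Put $r_0:=\sqrt\sigma$. As $\Psi^r_{a,s}\le\Psi^{1/8}_{a,s}$ for $r\le1/16$, this proves \eqref{e:density}. Finally, \eqref{e:tangent} and \eqref{e:density} bound the multiplicity by $1+\delta<2$, which gives the last assertion.
\end{proof}

\section{Improvement of flatness}\label{s:decay}

The next proposition is the main step. Note that the plane $T$ plays no role in its proof.

\begin{proposition}\label{p:decay}
There are $\theta\in(0,1/4)$ and $\delta\in(0,1)$, depending only on $n,k,\zeta,E_1$, such that the following holds. Assume \eqref{e:density} with this $\delta$ and some $r_0<1/16$. Let $(a_0,s_0)\in\cM\cap Z_{5/4}$, $0<r\le r_0$ and $\eps\in[0,1]$. Suppose that $\kappa r^\zeta\le\delta\eps$, and that $L\colon\R^n\to T^\perp$ is a linear map with $\|L\|\le2$ and
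\[
|L(x-a_0)|\le\eps r\qquad\text{on }\cM\cap Q_{2r}(a_0,s_0).
\]
Then there is a linear map $L'\colon\R^n\to T^\perp$ with $\|L'-L\|\le C\eps$ and
\[
|L'(x-a_0)|\le\theta^{1+\zeta}\eps r\qquad\text{on }\cM\cap Q_{2\theta r}(a_0,s_0).
\]
\end{proposition}

\begin{proof}
We have $Q_{2r}(a_0,s_0)\subset Z_{3/2}$. Translate and rescale so that $(a_0,s_0)=(0,0)$ and $r=1$; then $\kappa\le\delta\eps$. Let $\tau:=\theta^{(1-\zeta)/(k+2)}$, so that $8\theta^2\le\tau<1$. For $(a,s)\in Q_{2\theta}$ we have $Q_1(a,s)\subset Q_2$ and $\tau/2\le s+\tau\le\tau$. On $Q_{2\theta}$ define
\[
G(a,s):=\int L(x)\,\Psi^1_{a,s}(x,-\tau)\,d\|V_{-\tau}\|(x).
\]
By \eqref{e:spt}, $|L|\le\eps$ on the domain of integration. Until $\theta$ is chosen, the constants $C$ do not depend on $\theta$ or $\delta$.

Let $(a,s)\in\cM\cap Q_{2\theta}$, and let $e\in T^\perp$ be a unit vector. The function $\psi:=(\eps+e\cdot L)_+$ is convex and $2$-Lipschitz. On $\cM\cap Q_2$ it equals $\eps+e\cdot L$ and is at most $2\eps$. Hence \eqref{e:mv} with $t=-\tau$ gives
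\[
\eps+e\cdot L(a)\le\eps\,I^1_{a,s}(1;-\tau)+e\cdot G(a,s)+C\eps\big(e^{-1/(20\tau)}+\delta\big).
\]
Since $I^1_{a,s}(1;-\tau)\le1+\delta$ and $e$ is arbitrary,
\begin{equation}\label{e:key}
|L(a)-G(a,s)|\le C\eps\big(e^{-1/(20\tau)}+\delta\big)\qquad\text{on }\cM\cap Q_{2\theta}.
\end{equation}

On the other hand, differentiating the kernel and using (A2), we find on all of $Q_{2\theta}$
\[
|\nabla G|+|\nabla^2G|+|\partial_sG|\le C\eps\,\tau^{-(k+2)/2}=C\eps\,\theta^{-(1-\zeta)/2}.
\]
Taylor's formula then gives
\begin{equation}\label{e:taylor}
|G(a,s)-G(0,0)-\nabla G(0,0)a|\le C\eps\,\theta^{(3+\zeta)/2}\qquad\text{on }Q_{2\theta}.
\end{equation}
Set $L':=L-\nabla G(0,0)$. By \eqref{e:key} at $(a,s)$ and at $(0,0)$, and by \eqref{e:taylor},
\[
|L'(a)|\le C\eps\big(\theta^{(3+\zeta)/2}+e^{-1/(20\tau)}+\delta\big)\qquad\text{on }\cM\cap Q_{2\theta}.
\]
The first two terms in the parentheses are $o(\theta^{1+\zeta})$ as $\theta\to0$, because $\zeta<1$. Choose $\theta$, and then $\delta$, so that the right-hand side is at most $\theta^{1+\zeta}\eps$.
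\end{proof}

Fix $\theta$ and $\delta$ as in Proposition \ref{p:decay}, and then $r_0$ as in Lemma \ref{l:density}. From here on we assume \eqref{h:mass}, constants may depend also on $\nu$, and $\mu+\kappa$ is small in terms of $n,k,\zeta,E_1,\nu$. By Lemma \ref{l:height} we can set $\eps:=C(\mu+\kappa)$ with $C$ so large that
\begin{equation}\label{e:start}
\kappa\le\delta\eps\qquad\text{and}\qquad|T^\perp x|\le\eps r_0/2\ \text{ on }\cM\cap Z_{7/4}.
\end{equation}

\begin{corollary}\label{c:exp}
For each $(a,s)\in\cM\cap Z_{5/4}$ there is a linear map $A\colon T\to T^\perp$ with $\|A\|\le C\eps$ such that, for all $(x,t)\in\cM\cap Z_{5/4}$ with $t\le s$,
\begin{equation}\label{e:exp}
|T^\perp(x-a)-AT(x-a)|\le C\eps\,d\big((x,t),(a,s)\big)^{1+\zeta}.
\end{equation}
\end{corollary}

\begin{proof}
Let $r_j:=\theta^jr_0$ and $L_0:=T^\perp$. Starting from \eqref{e:start}, apply Proposition \ref{p:decay} repeatedly, with $r_j$ and $\theta^{j\zeta}\eps$ in place of $r$ and $\eps$. We obtain linear maps $L_j$ with
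\[
\|L_{j+1}-L_j\|\le C\theta^{j\zeta}\eps,\qquad|L_j(x-a)|\le\theta^{j\zeta}\eps r_j\ \text{ on }\cM\cap Q_{2r_j}(a,s).
\]
The hypotheses hold at each step, since $\kappa r_j^\zeta\le\delta\theta^{j\zeta}\eps$ and $\|L_j-T^\perp\|\le C\eps\le1/2$. The limit $L:=\lim L_j$ satisfies $\|L-L_j\|\le C\theta^{j\zeta}\eps$. Write $d$ for the distance in \eqref{e:exp}. Then
\[
|L(x-a)|\le C\eps\,d^{1+\zeta}.
\]
For $2r_{j+1}<d\le2r_j$ this follows from the bounds on $L_j$, and for $d>2r_0$ from \eqref{e:start}. Finally, $B:=L|_{T^\perp}$ is invertible with $\|B^{-1}\|\le2$, and $B^{-1}L=T^\perp-AT$ with $A:=-B^{-1}L|_T$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:C1}]
\emph{Step one: $\cM$ is a graph over a closed set.} In \eqref{e:exp} the distance $d$ is bounded, so $|T^\perp(x-a)|\le C\eps d\le d/2$. It follows that $d\le2\,d((Tx,t),(Ta,s))$. Hence
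\[
\cM\cap Z_{5/4}=\{(y+f(y,t),t):(y,t)\in K\}
\]
for a set $K\subset D_{5/4}$ and a function $f\colon K\to T^\perp$ that is $C\eps$-Lipschitz with respect to $d$. By \eqref{e:start}, $|f|\le\eps$, and so $K$ is relatively closed in $D_{5/4}$. Estimate \eqref{e:exp} becomes
\begin{equation}\label{e:expf}
|f(z,t)-f(y,s)-A(y,s)(z-y)|\le C\eps\,d\big((z,t),(y,s)\big)^{1+\zeta},\qquad\|A(y,s)\|\le C\eps,
\end{equation}
for all $(y,s),(z,t)\in K$ with $t\le s$.

\smallskip
\emph{Step two: $K$ contains $D_1$.} In this step balls are taken in $T$. Suppose that $(\bar y,\bar t)\in D_1\setminus K$. As $K$ is closed, we may assume $\bar t<0$, and we can choose $\varrho\in(0,1/8)$ so that $\overline{B_\varrho(\bar y)}\times\{\bar t\}$ misses $K$. By \eqref{h:end} there is $(y_0,0)\in K$ with $|y_0|<1$. Let $\xi\colon[\bar t,0]\to B_1$ be the affine path from $\bar y$ to $y_0$. There is a first time $s\in(\bar t,0]$ at which $\overline{B_\varrho(\xi(s))}\times\{s\}$ meets $K$, say at $(b,s)$. Put $a:=b+f(b,s)$, so that $(a,s)\in\cM$ and the kernel $\Psi^{r_0}_{a,s}$ is supported in $\rC(T,5/4)$.

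For a.e.\ $t\in(\bar t,s)$, the varifold $V_t$ has unit density in $\rC(T,5/4)$ by Lemma \ref{l:density}. There it is carried by a $C\eps$-Lipschitz graph over a set disjoint from $B_\varrho(\xi(t))$. Therefore
\begin{equation}\label{e:half}
I^{r_0}_{a,s}(1;t)\le(1+C\eps)\int_{T\setminus B_\varrho(\xi(t))}\rho(y-b,t-s)\,d\cH^k(y).
\end{equation}
Substitute $y=b+\sqrt{s-t}\,z$. We have $|b-\xi(s)|\le\varrho$ and $|\xi(t)-\xi(s)|=O(s-t)$, so for fixed $z$
\[
|y-\xi(t)|^2=|b-\xi(s)|^2-2\sqrt{s-t}\;z\cdot(\xi(s)-b)+O(s-t).
\]
Thus every $z$ in some open half-space through the origin has $y\in B_\varrho(\xi(t))$ for $t$ close to $s$. By dominated convergence, the integral in \eqref{e:half} has upper limit at most $1/2$ as $t\uparrow s$. But \eqref{e:mv} with $\psi=1$ and \eqref{e:R1} give
\[
\liminf_{t\uparrow s}I^{r_0}_{a,s}(1;t)\ge1-C\kappa^2 .
\]
For small $\eps$ this is a contradiction.

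\smallskip
\emph{Step three: the estimate.} Taking $t=s$ in \eqref{e:expf} shows that $A=\nabla f$ on $D_1$. Taking $z=y$ gives the H\"older bound in time. Let $(y,s),(z,t)\in D_{3/4}$ with $t\le s$, at distance $d<1/4$, and let $v\in T$ with $|v|=d$. We expand $f(z+v,t)-f(z,t)$ in two ways, using \eqref{e:expf} with base point $(y,s)$ and with base point $(z,t)$. This gives
\[
|(\nabla f(y,s)-\nabla f(z,t))v|\le C\eps\,d^{1+\zeta}.
\]
For $d\ge1/4$ we simply use $\|\nabla f\|_0\le C\eps$. Hence
\begin{equation}\label{e:C1big}
\|f\|_0+\|\nabla f\|_0+[f]_{1+\zeta}\le C(\mu+\kappa)\qquad\text{on }D_{3/4},
\end{equation}
which contains \eqref{c:C1}.

\smallskip
\emph{Step four: the time slices.} Let $t\in(-1/2,0)$. By \eqref{e:spt}, $\spt\|V_t\|\cap\rC(T,1)$ is contained in the graph of $f(\cdot,t)$. Conversely, let $x=y+f(y,t)$ with $|y|<1$, and let $0<r\le r_0$. For $s>t$ close to $t$, put $a:=y+f(y,s)$. Then $(a,s)\in\cM$ and $|a-x|<r$, and \eqref{e:mv} and \eqref{e:R1} give $I^r_{a,s}(1;t)\ge1/2$. So $\|V_t\|(B_{2r}(x))>0$. As $r$ is arbitrary, $x\in\spt\|V_t\|$. Thus $\spt\|V_t\|\cap\rC(T,1)$ equals the graph, and \eqref{c:graph} follows.
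\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C2}]
By \eqref{e:morrey}, the preceding proof applies with $\zeta=\alpha$ and $\kappa\le C\|u\|_\alpha$. Choose coordinates with $T=\R^k\times\{0\}$. Let $F(y,t):=y+f(y,t)$, let $S(y,t)$ be the tangent plane of the graph at $F(y,t)$, and put
\[
v(y,t):=S^\perp(y,t)\,u(F(y,t),t).
\]
For a.e.\ $t$ the varifold $V_t$ is rectifiable and carried by the graph, so $S=S(Tx,t)$ and $u^\perp=v(Tx,t)$ for $V_t$-a.e.\ $(x,S)$ in $Z_{3/4}$. By \eqref{e:C1big}, the $C^{0,\alpha}(D_{3/4})$ norms of $S-T$ and $v$ are at most $C(\mu+\|u\|_\alpha)$. The block $(S_{ij})_{i,j\le k}$ is the inverse of the metric $(\partial_iF\cdot\partial_jF)$ of the graph. So the linear operator
\[
\mathcal Lg:=g_t-\sum_{i,j\le k}S_{ij}\,\partial_{ij}g+Tv\cdot\nabla g
\]
is uniformly parabolic on $D_{3/4}$, with H\"older coefficients.

Fix a unit vector $e\in T^\perp$. Let $g$ solve $\mathcal Lg=e\cdot v$ in $D_{3/4}$, with $g=e\cdot f$ on the parabolic boundary. We claim that $g=e\cdot f$ in $D_{3/4}$. For $\beta>0$ define on $Z_{3/4}$
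\[
w(x,t):=e\cdot x-g(Tx,t)-\beta,\qquad\psi:=e^{-\lambda t}(w_+)^3,\qquad\lambda:=\tfrac14\|u\|_0^2 .
\]
At $\bfm$-a.e.\ point, $w_t-\Delta_Sw+u^\perp\cdot\nabla w=e\cdot v-\mathcal Lg=0$. Therefore
\begin{equation}\label{e:sub}
\psi_t-\Delta_S\psi+u^\perp\cdot\nabla\psi+\tfrac14|u|^2\psi\le-6e^{-\lambda t}w_+|S\nabla w|^2\le0 .
\end{equation}
By the boundary condition, $K_\beta:=\cM\cap Z_{3/4}\cap\{w\ge0\}$ is a compact subset of $Z_{3/4}$. Choose $\chi\in C_c^\infty(\rC(T,3/4))$ equal to $1$ near the spatial projection of $K_\beta$, and choose $t_1\in(-3/8,0)$ earlier than all times in $K_\beta$. Then $\psi\,\cE_S=0$ on $\cM$. Lemma \ref{l:basic} and \eqref{e:sub} give
\[
\|V_t\|(\psi\chi^2)\le\|V_{t_1}\|(\psi\chi^2)=0\qquad\text{for }t_1<t<0 .
\]
Since $\spt\|V_t\|$ is the whole graph, it follows that $e\cdot f\le g+\beta$ in $D_{3/4}$. Let $\beta\to0$, and repeat the argument with $-e$ and $-g$. This proves the claim.

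Hence $f\in C^{2,\alpha}_{\rm loc}(D_{3/4})$ and $\mathcal Lf=T^\perp v$. The interior Schauder estimate and \eqref{e:C1big} give \eqref{c:C2}. In terms of $F$ the equation reads
\[
F_t=\sum_{i,j\le k}S_{ij}\,\partial_{ij}F+v-\nabla F\,(Tv).
\]
The last term is tangential, and the normal part of the sum is $h$. So $S^\perp F_t=h+u^\perp$.

If $u=0$, the equation is $f_t=\sum S_{ij}\partial_{ij}f$, where $S_{ij}$ is a smooth function of $\nabla f$. The higher order Schauder estimates, applied successively on cylinders between $D_{3/4}$ and $\overline{D_{1/2}}$, bound each derivative of $f$ by a constant times $\|f\|_0\le C\mu$.
\end{proof}

\end{document}
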